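\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\varepsilon}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}

\begin{document}
\title{\bf Non-orientable stationary surfaces in $\R^4_1$ with least total curvature $-\int K\dd M=2\pi(g+3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

Ma and Wang showed that a complete algebraic non-orientable stationary surface in the Lorentz space $\R^4_1$ has total curvature at least $2\pi(g+3)$, where $g$ is the genus of its oriented double covering. They conjectured that this bound is attained for every $g$, which was known for $g=0,1$. We prove the conjecture. More precisely, the total curvatures occurring in genus $g$ are exactly $2\pi(g+3),\,2\pi(g+5),\,2\pi(g+7),\dots$, and each occurs on a surface with a single regular end. The extremal examples are made by attaching any number of small necks to deformations of Meeks' M\"obius strip and of the Chen--Gackstatter torus.

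\medskip
{\bf Keywords:} stationary surface, non-orientable surface, least total curvature, period problem, catenoidal neck

\medskip
{\bf MSC(2020): 53A10, 53C42, 53C50}

\section{Introduction}

A spacelike surface in $\R^4_1$ with zero mean curvature is called \emph{stationary}. Minimal surfaces in $\R^3$ are special cases. The global theory was set up in \cite{LMWW} on the basis of the representation
\begin{equation}\label{eq-W}
{\bf x}=2\RE\int\Big(\phi+\psi,\,-\ii(\phi-\psi),\,1-\phi\psi,\,1+\phi\psi\Big)\dd h .
\end{equation}
When the surface $M$ is non-orientable, the data $\phi,\psi,\dd h$ live on its oriented double covering, whose genus will always be denoted by $g$. For complete algebraic surfaces of finite total curvature, Ma and Wang \cite{MW} proved
\begin{equation}\label{eq-bound}
-\int_M K\dd M\ge 2\pi(g+3),
\end{equation}
and conjectured that equality is possible for every $g$ \cite[Conjecture 4.8]{MW}. Equality holds for Meeks' M\"obius strip \cite{Meeks}, where $g=0$, and for L\'opez's Klein bottle \cite{Lopez}, where $g=1$. Further examples with $g=0$ were given in \cite{MW,Ma}. To our knowledge none was known with $g\ge2$. Our main result settles the conjecture.

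\bigskip\noindent
{\bf Theorem A}~~ For every $g\ge0$ there is a complete, immersed, algebraic non-orientable stationary surface in $\R^4_1$ with one regular end, whose oriented double covering has genus $g$, and with $-\int_M K\dd M=2\pi(g+3)$.

\bigskip
The next question is which larger values occur. A parity restriction was found in \cite{MW} for surfaces with regular ends, and it was left open whether it survives singular ends. We show that it does, and that there is no other restriction.

\bigskip\noindent
{\bf Theorem B}~~ Fix $g\ge0$. Among complete algebraic non-orientable stationary surfaces in $\R^4_1$ with finite total curvature and double covering of genus $g$, the values of $-\int_M K\dd M$ are exactly
\[
2\pi(g+d),\qquad d=3,5,7,\dots
\]
Each value is attained with one regular end. For $d\ge5$ the example can be taken in $\R^3$.

\bigskip
The conjecture of Ma and Wang is modelled on an older one for minimal surfaces in $\R^3$; see \cite{Martin} and \cite[\S4.2]{FS}. In $\R^3$, L\'opez and Mart\'{\i}n \cite{LM} constructed highly symmetric one-ended examples of every genus, and Alarc\'on and L\'opez \cite{AL} realized every finitely punctured conformal type. Neither construction reaches \eqref{eq-bound} for $g\ge2$. Theorem~B shows that the least total curvature in $\R^3$ is $2\pi(g+3)$ or $2\pi(g+5)$. We do not decide between these two values when $g\ge 2$.

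There are two difficulties in Theorem~A. The number of periods grows with $g$, while the end has to keep multiplicity $3$. In addition one must exclude solutions of $\phi=\bar\psi$, a condition which is automatic in $\R^3$. Our approach is to find a surface on which two sheets come close, with a spacelike gap whose size has a local maximum along a curve. Near that maximum any number of small necks can be put in equilibrium. Each neck raises $g$ by $2$ and the total curvature by $4\pi$. The fourth dimension supplies the parameter which makes the gap small. For even $g$ the gap lies far out on a deformed Meeks strip. For odd $g$ it lies on a deformed Chen--Gackstatter torus \cite{CG}, close to the singular maximal surface in $\R^3_1$ associated with that torus in \cite{UY}.

Opening nodes into balanced catenoidal necks is Traizet's method \cite{Tr1}. In Section~4 we also follow his idea \cite{Tr2} of treating conformality as the equation to be solved. The equilibria are those of Stieltjes' electrostatic problem; the zeros of Hermite polynomials appear in a similar role in \cite{TW}. All the estimates needed are proved here.

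Section~2 collects the known facts and three elementary lemmas. Even genus and the examples in $\R^3$ are treated in Section~3, and odd genus in Section~4. Section~5 contains the parity statement and the proofs of Theorems A and B. Two technical lemmas of Section~4 are proved in Appendices A and B.

\section{Preliminary}

We use the inner product $\langle{\bf x},{\bf x}\rangle=x_1^2+x_2^2+x_3^2-x_4^2$, extended complex bilinearly.

\begin{theorem}[\cite{LMWW}, {\cite[Theorem 4.1]{MW}}]\label{thm-W}
Let $\widetilde M$ be a Riemann surface with an anti-holomorphic involution $I$ without fixed points. Let $\phi,\psi$ be meromorphic functions and $\dd h$ a holomorphic $1$-form on $\widetilde M$ such that

1) $\phi\ne\bar\psi$, the poles of $\phi$ and $\psi$ are distinct, and the zeros of $\dd h$ are these poles, with the same orders;

2) $\oint\phi\,\dd h=-\overline{\oint\psi\,\dd h}$ and $\RE\oint\dd h=\RE\oint\phi\psi\,\dd h=0$ on every cycle;

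3) $\phi\circ I=\bar\psi$ and $I^*\dd h=\overline{\dd h}$.

\noindent Then \eqref{eq-W} defines a stationary immersion of the non-orientable surface $M=\widetilde M/I$, and every non-orientable stationary surface arises in this way. If $\phi\psi\equiv-1$, it is a minimal surface in $\R^3$.
\end{theorem}

The surface is \emph{algebraic} if $\widetilde M$ is a compact Riemann surface minus finitely many points, at which the data are meromorphic. An end $p$ is \emph{regular} if $\phi(p)\ne\overline{\psi(p)}$, and \emph{singular} otherwise. Equivalently, $p$ is regular if the leading Laurent coefficient of ${\bf x}_z$ is not a complex multiple of a real vector.

As in \cite{LMWW}, \emph{finite total curvature} means $\int|-K+\ii K^\perp|\dd M<\infty$, where $K^\perp$ is the normal curvature. For an algebraic surface this holds exactly when $\phi$ and $\psi$ have different multiplicities at each singular end. The \emph{index} $\mathrm{ind}_p$ is then the winding number of $\phi-\bar\psi$ around $p$, after a Lorentz transformation making $\phi(p),\psi(p)$ finite. If ${\bf x}_z\dd z$ has a pole of order $d+1$ at $p$, the \emph{multiplicity} of the end is $\widetilde d=d-|\mathrm{ind}_p|$. A regular end has index $0$, and it is complete if $d\ge1$.

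\begin{theorem}[{\cite[\S4.2]{MW}}]\label{thm-GB}
Let $M$ be a complete algebraic non-orientable stationary surface with finite total curvature and $r$ ends. Choose one point $p_j$ over each end. Then \eqref{eq-bound} holds, and
\begin{equation}\label{eq-GB}
-\int_M K\dd M=2\pi\Big(\deg\phi-\sum_{j=1}^r|\mathrm{ind}_{p_j}|\Big)=2\pi\Big(g+r-1+\sum_{j=1}^r\widetilde d_j\Big).
\end{equation}
\end{theorem}

In particular, a surface with one regular end of multiplicity $d$ has total curvature $2\pi(g+d)$.

\begin{lemma}\label{lem-rank}
A harmonic map ${\bf x}$ into $\R^4_1$ with $\langle{\bf x}_z,{\bf x}_z\rangle=0$ and with $\dd{\bf x}$ of rank two is a stationary immersion.
\end{lemma}
\begin{proof}
The induced form is a multiple of $|\dd z|^2$. The factor is positive, since $\R^4_1$ contains no negative definite plane and no totally null plane.
\end{proof}

\begin{lemma}\label{lem-degree}
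Suppose that continuous maps $\Phi_\ep$ into $\R^N$ converge uniformly, near a point of $\R^N$, to a $C^1$ map having a nondegenerate zero at that point. Then for small $\ep$ each $\Phi_\ep$ has a zero, and these zeros can be chosen to converge to the given one.
\end{lemma}
\begin{proof}
On any sufficiently small ball around the point, $\Phi_\ep$ has Brouwer degree $\pm1$ for small $\ep$.
\end{proof}

\begin{lemma}\label{lem-St}
Let $\beta>0$ and $\nu\in\{2,4\}$. The system
\[
\beta\xi_j^{\nu-1}-\sum_{k\ne j}\frac1{\xi_j-\xi_k}=0,\qquad j=1,\dots,m,
\]
has a unique real solution with $\xi_1<\dots<\xi_m$, and $\xi_{m+1-j}=-\xi_j$. The Jacobian matrix is positive definite on the vectors $t$ with $t_{m+1-j}=-t_j$. If $\nu=2$, it is positive definite on $\R^m$.
\end{lemma}
\begin{proof}
The left side is the gradient of $\frac\beta\nu\sum\xi_j^\nu-\sum_{j<k}\log(\xi_k-\xi_j)$. This function is proper, bounded below and strictly convex on the ordered configurations, so it has a unique critical point. Symmetry follows from uniqueness. The Hessian is
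\[
\beta(\nu-1)\sum_j\xi_j^{\nu-2}t_j^2+\sum_{j<k}\frac{(t_j-t_k)^2}{(\xi_j-\xi_k)^2},
\]
and the second sum vanishes only when all $t_j$ are equal.
\end{proof}

\section{Hyperelliptic examples and the case of even genus}

\subsection{The Weierstrass data}

For a holomorphic function $A$ write $A^*(u)=\overline{A(\bar u)}$. Let $A$ be a monic polynomial of degree $n\ge1$ such that $AA^*$ has only simple zeros; none of them is then real. The curve
\[
y^2=A(u)A^*(u)
\]
has genus $g=n-1$. The anti-holomorphic involution $I(u,y)=(\bar u,-\bar y)$ has no fixed points and interchanges the two points over $u=\infty$. Let $\widetilde M$ be the curve without these two points. The function $f=A/y$ satisfies $f\circ I=-1/\bar f$. Given polynomials $B_1,B_2$ of the same degree, put
\begin{equation}\label{eq-data}
\phi=f\,\frac{B_1}{B_2^*},\qquad \psi=-\frac{B_1^*}{fB_2},\qquad \dd h=B_2B_2^*\,\dd u .
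\end{equation}
Condition 3) of Theorem~\ref{thm-W} holds. The forms $\dd h$ and $\phi\psi\,\dd h=-B_1B_1^*\dd u$ are exact. Therefore condition 2) says precisely that
\begin{equation}\label{eq-exact}
\omega+I^*\omega\ \text{ is exact, where }\ \omega=\phi\,\dd h=B_1B_2f\,\dd u .
\end{equation}
At $u=\infty$ we have $\bar\psi=-\phi\ne0,\infty$. Thus the only end of $\widetilde M/I$ is regular, with multiplicity $d=2\deg B_1+1$.

\begin{example}\label{exa}
Fix integers $m,l\ge1$. For small $\ep>0$ put
\[
\eta=\sqrt\ep,\qquad L=\log(1/\ep),\qquad \ell=L^{-1/2},\qquad b=\mathrm e^{\ii\pi/3}.
\]
Take real parameters $\xi_1<\dots<\xi_m$ and $\tau_j$, and complex parameters $\gamma_j$ with $\RE\gamma_j>0$. Define
\begin{gather*}
b_j=b\,(1+\ell\xi_j+\ii\ep\tau_j),\qquad e_j=\frac{\ep\gamma_j}{L\,b_j^2},\\
A=A_0\prod_{j=1}^m(u-b_j-e_j)(u-\bar b_j+\bar e_j).
\end{gather*}
We consider three cases, in which $q$ and $c$ are complex numbers to be determined.

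\smallskip\noindent
{\bf Case 1: $g=2m$, $d=3$.} Here $A_0=u-(1-2\ii)\eta$, and $B_1,B_2$ are monic and linear with
$B_1B_2=u^2-2\ii(\eta+\ep)u+\ep q$.

\smallskip\noindent
{\bf Case 2: $g=2m$, $d=2l+3$.} Here $A_0=u-(1-2\ii)\eta$ and
$B_1=B_2=(u-\eta c)(1+\ii\ep u/l)^l$.

\smallskip\noindent
{\bf Case 3: $g=2m-1$, $d=2l+3$.} Here $A_0=1$ and
$B_1=B_2=(u+\ii\ep)(1+\ii\ep u/l)^l$.
\end{example}

In Cases 1 and 2, the part of the surface at scale $|u|\sim\eta$ will be close to a Meeks strip. Each pair of branch points $b_j\pm e_j$ produces a neck.

\begin{theorem}\label{thm-hyper}
In each case of Example~\ref{exa} and for all small $\ep$, the parameters can be chosen so that \eqref{eq-data} defines a complete immersed algebraic non-orientable stationary surface. It has one regular end and total curvature $2\pi(g+d)$. In Cases 2 and 3 it lies in $\R^3$.
\end{theorem}

\subsection{The period problem}

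The parameters $\xi,\tau,\gamma$ will range over a fixed compact set, on which all estimates are uniform as $\ep\to0$.

Cut the $u$-plane along the segments $[b_j-e_j,b_j+e_j]$ and their mirror images. In Cases 1 and 2, cut it also along $[(1-2\ii)\eta,(1+2\ii)\eta]$. On one of the two sheets, $f=f_0F$ with
\[
f_0=\sqrt{A_0/A_0^*},\qquad F=\prod_{j=1}^m\frac{S_j}{S_j^*},\qquad S_j=\sqrt{\frac{u-b_j-e_j}{u-b_j+e_j}},
\]
all roots being $1$ at infinity. We regard $\omega$ as a form on this sheet.

Let $C_0$ be the circle $|u|=3\eta$. Let $C_j,C_j'$ be small loops around the cuts through $b_j,\bar b_j$. All are oriented counterclockwise. Let $\Gamma_j$ be a path from $\bar b_j+\bar e_j$ to $b_j+e_j$ which avoids the cuts, is symmetric about the real axis, and meets that axis only at $u=1/2$.

\begin{lemma}\label{lem-period}
Condition \eqref{eq-exact} holds if
\begin{equation}\label{eq-P}
\oint_{C_0}\omega=0,\qquad \oint_{C_j}\omega+\oint_{C_j'}\omega=0,\qquad \int_{\Gamma_j}\omega=0\qquad(1\le j\le m).
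\end{equation}
\end{lemma}
\begin{proof}
Let $\kappa(u)=\bar u$. On the chosen sheet $\omega+I^*\omega=\omega-\kappa^*\omega$, and this form vanishes along the real axis. By the second condition, it has a primitive $W$ on the cut upper half-plane with $W(1/2)=0$. By the first condition, $W$ vanishes on the whole real axis. By the third, $W(b_j+e_j)=0$.

On the two sides of each cut, $\dd W$ has opposite values, and $W$ vanishes at one end of the cut. Hence $W$ itself has opposite values on the two sides. Taking $W$ on one sheet and $-W$ on the other gives a continuous primitive over the closed upper half-plane, equal to zero on the boundary. Extend it by $W\circ I=W$.
\end{proof}

The first equation of \eqref{eq-P} is trivial in Case 3. In the other cases put $v=u/\eta$. Then
\[
f_0=1+\frac{2\ii}{v}+\frac{2\ii-2}{v^2}-\frac{4+2\ii}{v^3}+\cdots,
\]
and hence
\[
\frac1{2\pi\ii}\oint_{|v|=3}(v^2-sv+q)f_0\,\dd v=2\ii q-(2\ii-2)s-(4+2\ii).
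\]
The right side vanishes for $(s,q)=(2\ii,-1)$. For $(s,q)=(2c,c^2)$ it equals $2\ii(c-\ii)(c-2-\ii)$. On $C_0$, both $F$ and $(1+\ii\ep u/l)^{2l}$ are $1+O(\ep)$. So the equation $\oint_{C_0}\omega=0$ has a solution
\begin{equation}\label{eq-core}
q=-1+O(\eta)\quad\text{in Case 1},\qquad c=\ii+O(\ep)\quad\text{in Case 2},
\end{equation}
depending continuously on $\xi,\tau,\gamma$. We fix $q$ and $c$ in this way.

Write $\omega=\Theta F\,\dd u$ with $\Theta=B_1B_2f_0$. Multiplying out gives, on compact subsets of $\C\setminus\{0\}$,
\begin{equation}\label{eq-Theta}
\Theta=u^2+\ep\big(Z_1'(u)+\ii Z_2'(u)\big)+O(\ep^{3/2}).
\end{equation}
The real polynomials $Z_1,Z_2$, and the function $H(s)=\IM Z_2(sb)$ of a real variable $s$, are as follows:
\[
\begin{array}{c|c|c|c}
 & Z_1 & Z_2 & \frac2{\sqrt3}H(s)\\ \hline
\text{Case 1} & u & 2u-u^2 & 2s-s^2\\
\text{Case 2} & u & 2u+u^4/2 & 2s-s^4/2\\
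\text{Case 3} & 0 & u^2+u^4/2 & s^2-s^4/2
\end{array}
\]
The function $H$ measures the gap between the sheets to be joined. In all three cases
\begin{equation}\label{eq-max}
H(1)>0,\qquad H'(1)=0,\qquad H''(1)<0 .
\end{equation}

\begin{lemma}\label{lem-asym}
Put $\Lambda_j=-\oint_{C_j}\omega\big/\oint_{C_j'}\omega$. As $\ep\to0$,
\begin{align}
\arg\Lambda_j&\longrightarrow 2\arg\gamma_j,\label{eq-a1}\\
\frac{\log|\Lambda_j|}{2\ep\ell}&\longrightarrow H''(1)\xi_j+\sum_{k\ne j}\frac{\RE\gamma_k}{\xi_j-\xi_k},\label{eq-a2}\\
\frac1{2\ii\ep}\int_{\Gamma_j}\omega&\longrightarrow \IM Z_1(b)-\tau_j+\ii\big(H(1)-\RE\gamma_j\big).\label{eq-a3}
\end{align}
\end{lemma}
\begin{proof}
Note that $|e_j|=O(\ep\ell^2)$, that the distances between the $b_j$ are comparable to $\ell$, and that
\[
\log S_k=-\frac{e_k}{u-b_k}+O\Big(\frac{|e_k|^3}{|u-b_k|^3}\Big)\qquad(|u-b_k|\ge2|e_k|).
\]
The function $E=\Theta F/S_j$ is holomorphic near $b_j$, with bounded derivative. Integrating over $|u-b_j|=2|e_j|$ gives
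$\oint_{C_j}\omega=-2\pi\ii\,e_jE(b_j)+O(|e_j|^2)$.
The same computation applies at $\bar b_j$, with $1/S_j^*$ in place of $S_j$. Hence
\[
\Lambda_j=\frac{e_j}{\bar e_j}\cdot\frac{\Theta(b_j)}{\Theta(\bar b_j)}\cdot\prod_{k\ne j}|S_k(b_j)|^2\cdot\big(1+O(\ep\ell^2)\big).
\]
Since $e_jb_j^2=\ep\gamma_j/L$, this proves \eqref{eq-a1}. Put $s_j=1+\ell\xi_j$. From \eqref{eq-Theta} and $b^3=-1$ we get
\begin{align*}
\log\Big|\frac{\Theta(b_j)}{\Theta(\bar b_j)}\Big|&=-2\ep\IM\frac{Z_2'(b_j)}{b_j^2}+O(\ep^{3/2})=2\ep\frac{H'(s_j)}{s_j^2}+O(\ep^{3/2}),\\
\log|S_k(b_j)|&=\ep\ell\,\frac{\RE\gamma_k}{\xi_j-\xi_k}+O(\ep\ell^2).
\end{align*}
As $H'(1)=0$, these give \eqref{eq-a2}.

For \eqref{eq-a3}, first integrate \eqref{eq-Theta}:
\[
\frac1{2\ii}\int_{\Gamma_j}\Theta\,\dd u=\frac{\IM b_j^3}{3}+\ep\big(\IM Z_1(b)+\ii H(1)\big)+o(\ep),
\]
where $\IM b_j^3/3=-\ep\tau_j+o(\ep)$. It remains to integrate $\Theta(F-1)$. Fix a small $\delta_0>0$. Let $\Gamma_j$ end with the segment $u=b_j+e_jt$, where $t$ decreases from $T=\delta_0\ell/|e_j|$ to $1$, and let it begin with the mirror image of this segment. Choose the rest of $\Gamma_j$ of bounded length, away from $0$, and at distance at least $\delta_0\ell$ from all $b_k,\bar b_k$. There $F-1=O(\ep\ell)$.

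On the final segment $F/S_j=1+O(\ep\ell)$ and $\Theta=b_j^2+O(\ell)$. Its contribution is therefore
\[
e_jb_j^2\int_T^1\Big(\sqrt{\tfrac{t-1}{t+1}}-1\Big)\dd t+o(\ep)=e_jb_j^2\log T+o(\ep)=\ep\gamma_j+o(\ep),
\]
because $\log T=L+O(\log L)$. Likewise the initial segment contributes
\[
\bar e_j\bar b_j^2\int_1^T\Big(\sqrt{\tfrac{t+1}{t-1}}-1\Big)\dd t+o(\ep)=\ep\bar\gamma_j+o(\ep).
\]
Dividing the sum by $2\ii\ep$ gives the term $-\ii\RE\gamma_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hyper}]
The left sides of \eqref{eq-a1}--\eqref{eq-a3} are $4m$ continuous real functions of the $4m$ real variables $\xi,\tau,\gamma$. Their vanishing gives the remaining equations of \eqref{eq-P}. The limit map vanishes when $\gamma_j=H(1)$, $\tau_j=\IM Z_1(b)$, and $\xi$ is the solution in Lemma~\ref{lem-St} with $\nu=2$ and $\beta=-H''(1)/H(1)$. Here $\beta>0$ by \eqref{eq-max}. The Jacobian matrix is block triangular with invertible diagonal blocks. By Lemmas~\ref{lem-degree} and \ref{lem-period}, the period problem has a solution for all small $\ep$.

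We turn to condition 1) of Theorem~\ref{thm-W}. By \eqref{eq-core}, the polynomials $A$, $A^*$, $B_1B_2$ and $B_1^*B_2^*$ are pairwise coprime for small $\ep$. The poles of $\phi$ lie over the zeros of $A^*B_2^*$, and those of $\psi$ lie over the zeros of $AB_2$. At a branch point $\dd u$ has a simple zero, and $f$ has a simple zero or pole. So the zeros of $\dd h$ are as required.

In Cases 2 and 3 we have $\phi\psi=-1$. Hence $\phi\ne\bar\psi$ and the surface lies in $\R^3$.

In Case 1, the zeros of $B_1$ and $B_2$ both tend to $\ii$ in the variable $v=u/\eta$. On a small fixed disk around $v=\ii$, the function $\phi$ has no poles, $\psi$ has no zeros, and
\[
\Big|\frac\phi\psi\Big|=|f|^2\Big|\frac{B_1B_2}{B_1^*B_2^*}\Big|\longrightarrow|f_0|^2\,\Big|\frac{v-\ii}{v+\ii}\Big|^2<1
\]
uniformly. Thus $\phi\ne\bar\psi$ over this disk and, by applying $I$, over its mirror image. Outside the two disks, $\phi\psi=-B_1B_1^*/(B_2B_2^*)$ tends uniformly to $-1$, whereas $\phi=\bar\psi$ would force $\phi\psi\ge0$. So Theorem~\ref{thm-W} applies, and \eqref{eq-GB} gives the total curvature.
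\end{proof}

\section{Examples of odd genus with $-\int K\dd M=2\pi(g+3)$}

In this section we attach $m\ge1$ non-orientable handles to a torus. We construct harmonic maps first and impose conformality afterwards. The notation of Section~3 is no longer in force.

\subsection{A family of harmonic tori}

For small real $a$, let $T_a$ be the torus $y^2=(w^2-1)(w-a)$. Let $p$ be its point at infinity and $o^\pm=(\pm1,0)$. These three points are fixed by the involutions $\rho(w,y)=(w,-y)$ and $\mu(w,y)=(\bar w,\bar y)$.

Let $\mathcal P$ be the $5$-dimensional manifold of triples $(a,P_1,P_2)$, where $P_1,P_2$ are real polynomials of degree at most $2$ with
\begin{equation}\label{eq-per}
\int_{-1}^a\frac{P_1\,\dd w}{|y|}=0,\qquad \int_a^1\frac{P_2\,\dd w}{|y|}=0 .
\end{equation}
Since $y$ is real on $[-1,a]$ and imaginary on $[a,1]$, the harmonic map
\[
X^0=\Big(\RE\int_{o^+}\frac{P_1\,\dd w}{y},\ -\IM\int_{o^+}\frac{P_2\,\dd w}{y},\ \ep\RE w,\ \IM w\Big)
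\]
is single-valued on $T_a\setminus\{p\}$. It has the symmetries
\begin{equation}\label{eq-sym}
X\circ\rho=(-x_1,-x_2,x_3,x_4),\qquad X\circ\mu=(x_1,-x_2,x_3,-x_4),
\end{equation}
where $X=(x_1,x_2,x_3,x_4)$. Moreover
\begin{equation}\label{eq-hopf0}
4\langle\partial X^0,\partial X^0\rangle=(\mathcal Q+\ep^2y^2)\frac{\dd w^2}{y^2},\qquad \mathcal Q=P_1^2-P_2^2+(w^2-1)(w-a).
\end{equation}

The polynomial $\mathcal Q$ vanishes whenever
\begin{equation}\label{eq-fam}
P_2+P_1=\theta(w^2-1),\qquad P_2-P_1=(w-a)/\theta .
\end{equation}
For these polynomials, the substitution $w=-1+(1+a)s$ and its mirror image turn \eqref{eq-per} into $\theta^2=\lambda(a)$ and $\theta^2=\lambda(-a)$, where
\[
\lambda(a)=\frac{\int_0^1\sqrt{(1-s)/s}\ \big(2-(1+a)s\big)^{-1/2}\dd s}{\int_0^1\sqrt{s/(1-s)}\ \big(2-(1+a)s\big)^{1/2}\dd s}.
\]
Differentiating the two integrals shows that $\lambda'>0$. We call $a=0$, $\theta=\alpha:=\sqrt{\lambda(0)}$ the \emph{base point} of $\mathcal P$. For $\ep=0$ it gives the maximal companion of the Chen--Gackstatter torus.

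Near $o^\pm$ we use the coordinate $z^\pm=\int_{o^\pm}P_1\dd w/y$. In it, $\rho$ is $z\mapsto-z$, $\mu$ is $z\mapsto\bar z$, and the first component of $X^0$ is $\RE z$. Write $w=w^\pm(z)$ for the inverse relation; $w^\pm$ is an even function with real coefficients.

\begin{lemma}\label{lem-base}
1) The map $\mathcal Q$ is a diffeomorphism from a neighborhood of the base point in $\mathcal P$ onto a neighborhood of $0$ in the real polynomials of degree at most $4$.

2) At the base point, the second component of $X^0$ is $\IM z+O(|z|^3)$ near both $o^+$ and $o^-$, and
\begin{equation}\label{eq-gap}
w^+(z)-w^-(z)=2-\tfrac43\alpha^4z^4+O(z^6).
\end{equation}
\end{lemma}
\begin{proof}
1) Put $U=P_2+P_1$ and $V=P_2-P_1$. A vector in the kernel of $\dd\mathcal Q$ satisfies
$\dot Uw/\alpha+\alpha(w^2-1)\dot V=-\dot a(w^2-1)$.
Thus $\dot U$ is a multiple of $w^2-1$, and the vector is tangent to the family \eqref{eq-fam}. If it is also tangent to $\mathcal P$, then $2\alpha\dot\theta=\lambda'(0)\dot a=-\lambda'(0)\dot a$, so it is zero.

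2) The first assertion holds because $P_1+P_2$ vanishes at $w=\pm1$. For the second, note that $\dd z/\dd w=\pm\frac12(\varrho^{-1}-\varrho)$ with $\varrho^2=\alpha^2(w-1/w)$. At $w=\pm1+s$ we have $w-1/w=2s\mp s^2+O(s^3)$. Integration gives
\[
2\alpha^2z^2=s+\big(\pm\tfrac16-\tfrac43\alpha^2\big)s^2+O(s^3).
\]
Invert these two series and subtract.
\end{proof}

So the sheets through $o^+$ and $o^-$ are nearly parallel and equally oriented. Along the real $z$-axis they are separated only in the $x_3$-direction, by a gap of about $2\ep$ with a strict local maximum at $z=0$.

\subsection{Attaching the necks}

Put $L=\log(1/\ep)$ and $\ell=L^{-1/4}$. We write $O_*(\ep^k)$ for a quantity which is $O(\ep^kL^C)$ with some constant $C$.

The parameters are a real polynomial $\widehat{\mathcal Q}$ of degree at most $4$, and real numbers $\xi_j,\sigma_j,\kappa_j,\gamma_j,\tau_j$ for $1\le j\le m$. We require $\xi_1<\dots<\xi_m$ and $\tau_j>0$. Under $j\mapsto m+1-j$, the sequences $\xi,\sigma,\kappa$ are required to be odd, and $\gamma,\tau$ to be even. All parameters range over a fixed compact set. Choose the point of $\mathcal P$ with $\mathcal Q=\ep^{3/2}\widehat{\mathcal Q}$, and put
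\[
b_j^+=\ell\xi_j,\quad b_j^-=\ell\xi_j+\ep^{3/2}\sigma_j,\quad r_j=\frac{\ep\tau_j}{L},\quad c_j=\Big(\frac{\ep^2\kappa_j}{L},\,0,\,\frac{\ep\gamma_j}{L},\,0\Big).
\]
Write $v$, or $v_j^\pm$ when necessary, for the coordinate $z^\pm-b_j^\pm$. Fix $\delta=\delta_0\ell$, with $\delta_0$ so small that the $2m$ disks $|v|<2\delta$ are disjoint.

Let $T'$ be $T_a$ without the disks $|v_j^\pm|<r_j$. Glue its boundary circles in pairs, using the transition maps
\begin{equation}\label{eq-glue}
v_j^-=r_j^2\big/\,\overline{v_j^+},
\end{equation}
and remove $p$. Since $T'$ is connected and these maps are anti-holomorphic, the result is a non-orientable conformal surface $M$. Its compactification has Euler characteristic $-2m$, so $g=2m+1$.

Let $G_j$ be the harmonic function on $T_a$ with singularities $\pm\log|v_j^\pm|$ at the two points $v_j^\pm=0$, normalized by $G_j(p)=0$. On fixed neighborhoods of $o^\pm$, the functions $G_j\mp\log|v_j^\pm|$ and their derivatives are uniformly bounded.

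\begin{lemma}\label{lem-harm}
For small $\ep$ there is a harmonic map $X:T'\setminus\{p\}\to\R^4_1$, continuous in the parameters and satisfying \eqref{eq-sym}, with the following properties.

1) Outside the disks $|v|<\delta/2$ we have $X=X^0+\sum_kc_kG_k+O_*(\ep^2)$, and the error term is harmonic at $p$.

2) For $v=v_j^\pm$ and $r_j\le|v|<\delta$,
\begin{equation}\label{eq-neck}
X=R_j^\pm(v)+R_j^\mp(r_j^2/\bar v)-R_j^\mp(0)\pm c_j\log|v|,
\end{equation}
where $R_j^\pm$ is harmonic on $|v|<\delta$ and
\begin{equation}\label{eq-R}
R_j^\pm=X^0+\sum_kc_kG_k\mp c_j\log|v|+O_*(\ep^2).
\end{equation}
The estimates also hold for derivatives of any fixed order, in \eqref{eq-R} on $|v|\le\delta/2$.
\end{lemma}

The proof is in Appendix~A. Under \eqref{eq-glue}, the two expressions \eqref{eq-neck} differ by the constant vector
\[
J_j=R_j^+(0)-R_j^-(0)+2c_j\log r_j .
\]
If all $J_j$ vanish, $X$ is a harmonic map on $M$. By \eqref{eq-sym}, only the components $J_j^1$ and $J_j^3$ can be nonzero.

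Now consider $Q=\langle\partial X,\partial X\rangle$. It is invariant under $\rho$, so $Q=q(w)\,\dd w^2/y^2$ for a function $q$ of $w$. Near the necks write
\[
Q=\sum_{k\in\mathbb Z}q^\pm_{j,k}v^k\,\dd v^2\qquad(v=v_j^\pm).
\]
By \eqref{eq-sym}, the coefficients $q^\pm_{j,k}$ are real, and so is $q(w)$ for real $w\ge2$. By \eqref{eq-glue},
\begin{equation}\label{eq-reflect}
q^\pm_{j,-k-4}=r_j^{2k+4}\,q^\mp_{j,k}.
\end{equation}

\begin{lemma}\label{lem-conf}
Let $\ep$ be small. If $q^+_{j,-2}=q^+_{j,-1}=q^-_{j,-1}=0$ for all $j$, and $q(w)=0$ for $w=2,3,4,5,6$, then $Q\equiv0$.
\end{lemma}

This is proved in Appendix~B.

\subsection{Solving the equations}

\begin{lemma}\label{lem-lim}
As $\ep\to0$, uniformly in the parameters,
\begin{gather*}
\ep^{-3/2}J_j^1\to-\sigma_j,\qquad \ep^{-1}J_j^3\to2-2\gamma_j,\qquad 4\ep^{-3/2}q(w)\to\widehat{\mathcal Q}(w)\quad(w=2,\dots,6),\\
\frac{L^2}{\ep^2}\,q^+_{j,-2}\to\frac{\gamma_j^2}4-\tau_j^2,\qquad \frac{2L}{\ep^2}\,q^+_{j,-1}\to\kappa_j,\\
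\frac{L}{\ep^2\ell^3}\big(q^+_{j,-1}+q^-_{j,-1}\big)\to\gamma_j\Big(-\frac83\alpha^4\xi_j^3+\sum_{k\ne j}\frac{\gamma_k}{\xi_j-\xi_k}\Big).
\end{gather*}
\end{lemma}
\begin{proof}
By \eqref{eq-R},
\[
J_j^1=b_j^+-b_j^-+O_*(\ep^2),\qquad J_j^3=2\ep+\frac{2\ep\gamma_j}{L}\log r_j+o(\ep),
\]
and $\log r_j=-L+O(\log L)$. This gives the first two limits. Away from $o^\pm$, the first, second and fourth components of $X-X^0$ are $O_*(\ep^2)$, and the third component of $X$ is $O(\ep)$. So the third limit follows from \eqref{eq-hopf0}.

Fix $j$ and put $a^\pm=\partial R_j^\pm/\partial v$. These are holomorphic vector functions, and their derivatives of any fixed order are bounded. Differentiating \eqref{eq-neck} gives
\[
\frac{\partial X}{\partial v}=a^\pm(v)\pm\frac{c_j}{2v}-\frac{r_j^2}{v^2}\,\overline{a^\mp(r_j^2/\bar v)} .
\]
Hence
\begin{align*}
q^+_{j,-2}&=\tfrac14\langle c_j,c_j\rangle-2r_j^2\big\langle a^+(0),\overline{a^-(0)}\big\rangle+O_*(\ep^4),\\
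q^\pm_{j,-1}&=\pm\langle c_j,a^\pm(0)\rangle+O(r_j^2).
\end{align*}
By Lemma~\ref{lem-base}, $a^\pm(0)\to\frac12(1,-\ii,0,0)$, which gives the fourth limit. More precisely, \eqref{eq-R} shows that the first component of $a^\pm(0)$ is $\frac12+O_*(\ep^2)$, and that the third is
\[
\frac\ep2\Big[(w^\pm)'(\ell\xi_j)\pm\frac1{L\ell}\sum_{k\ne j}\frac{\gamma_k}{\xi_j-\xi_k}+O(1/L)\Big].
\]
Here $w^\pm$ may be taken at the base point, at the cost of an error $O(\ep^{3/2})$ in the bracket. Since $1/L=\ell^4$ and $r_j^2=O(\ep^2/L^2)$, we obtain
\[
\pm\frac{2L}{\ep^2}\,q^\pm_{j,-1}=\kappa_j+\gamma_j\Big[(w^\pm)'(\ell\xi_j)\pm\ell^3\sum_{k\ne j}\frac{\gamma_k}{\xi_j-\xi_k}\Big]+O(\ell^4).
\]
The bracket is $O(\ell)$, which gives the fifth limit. Subtracting the two formulas and using \eqref{eq-gap} gives the last one.
\end{proof}

\begin{theorem}\label{thm-odd}
For every $m\ge1$ there is a complete immersed algebraic non-orientable stationary surface in $\R^4_1$ with $g=2m+1$ and with one end, which is regular and has multiplicity $3$.
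\end{theorem}
\begin{proof}
By the symmetry $\rho$, the sequences $J_j^1$ and $q^\pm_{j,-1}$ are odd under $j\mapsto m+1-j$, while $J_j^3$ and $q^+_{j,-2}$ are even. Thus the expressions in Lemma~\ref{lem-lim} define continuous maps between real vector spaces of equal dimension. The limit map vanishes at
\[
\widehat{\mathcal Q}=0,\qquad \sigma_j=\kappa_j=0,\qquad \gamma_j=1,\qquad \tau_j=\tfrac12,
\]
with $\xi$ given by Lemma~\ref{lem-St} for $\nu=4$ and $\beta=\frac83\alpha^4$. Its Jacobian matrix there is block triangular with invertible diagonal blocks. By Lemma~\ref{lem-degree}, for small $\ep$ there are parameters, converging to these values, at which all the expressions vanish. Then $X$ is harmonic on $M$, and it is conformal by Lemma~\ref{lem-conf}. On the oriented double covering, $\partial X$ is meromorphic with poles only over $p$.

By Lemma~\ref{lem-rank}, it remains to examine the end and to check that $\dd X$ has rank two for small $\ep$. We do this region by region.

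\smallskip\noindent
$\bullet$ \emph{Near $p$.} At the base point, $P_1$ and $P_2$ both have leading coefficient $\alpha/2$. In a local coordinate $\zeta$ at $p$, the holomorphic function $\zeta^4X_\zeta$ therefore converges uniformly to one whose value at $0$ is a nonzero multiple of $(1,\ii,0,0)$. So $\dd X$ has rank two on a fixed punctured neighborhood of $p$. The end is regular and complete, with multiplicity $3$.

\smallskip\noindent
$\bullet$ \emph{Near $(a,0)$.} At the base point $P_1(0)=P_2(0)\ne0$. Hence $(x_1,x_2)$ has rank two on a fixed neighborhood.

\smallskip\noindent
$\bullet$ \emph{Near $o^\pm$, outside the disks $|v_j^\pm|\le Nr_j$.} By Lemma~\ref{lem-harm}, the differential of $(x_1,x_2)$ differs from that of $(\RE z,\IM z)$ by $O(|z|^2)+O(N^{-2})+o(1)$. It has rank two on a small fixed neighborhood once the constant $N$ is large.

\smallskip\noindent
$\bullet$ \emph{On the necks $r_j\le|v|\le Nr_j$.} Put $v=r_js$. By \eqref{eq-neck}, the differential of $X/r_j$ converges uniformly to that of the catenoid
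\[
s\longmapsto\big(\RE(s+1/\bar s),\ \IM(s+1/\bar s),\ \pm2\log|s|,\ 0\big),
\]
which is an immersion.

\smallskip\noindent
$\bullet$ \emph{Elsewhere.} The remaining compact set contains no branch point of $w$. On it, $(x_3/\ep,x_4)$ converges in $C^1$ to $(\RE w,\IM w)$, which has rank two.
\end{proof}

\section{The possible values of the total curvature}

The following statement extends \cite[Proposition 4.11]{MW} to surfaces with singular ends. We reduce it to a topological result of \cite{MW}.

\begin{proposition}\label{prop-parity}
Every complete algebraic non-orientable stationary surface with finite total curvature satisfies
$-\frac1{2\pi}\int_MK\dd M\equiv g+1\pmod 2$.
\end{proposition}
\begin{proof}
Let $\Sigma$ be the compactified double covering. After a Lorentz transformation, $\phi$ and $\psi$ are finite at all ends. Choose small closed disks $D_j$ around the points $p_j$ of Theorem~\ref{thm-GB}, so that all $D_j$ and $I(D_j)$ are disjoint and contain no poles of $\phi$ or $\psi$.

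Extend $1/(\phi-\bar\psi)$ from $\partial D_j$ to a continuous function $k_j:D_j\to\C$. Define a continuous map $\widetilde\phi:\Sigma\to\C\cup\{\infty\}=S^2$ by
\[
\widetilde\phi=\bar\psi+1/k_j\ \text{ on }D_j,\qquad \widetilde\phi=\phi\ \text{ elsewhere}.
\]
Since $\bar\psi=\phi\circ I$, we have $\widetilde\phi\ne\widetilde\phi\circ I$ at every point. The winding number of $k_j$ on $\partial D_j$ is $-\mathrm{ind}_{p_j}$. Counting preimages of $\infty$ gives
$\deg\widetilde\phi=\deg\phi-\sum_j\mathrm{ind}_{p_j}$.

View $S^2$ as the unit sphere in $\R^3$. Normalizing $\widetilde\phi-t\,\widetilde\phi\circ I$ for $0\le t\le1$ gives a homotopy from $\widetilde\phi$ to a map which is odd with respect to $I$. By \cite[Theorem 7.1]{MW}, an odd map from $\Sigma$ to $S^2$ has degree congruent to $g+1$ modulo $2$. Now apply \eqref{eq-GB}.
\end{proof}

\begin{proof}[Proof of Theorems A and B]
For Theorem~A, use the surfaces of Meeks \cite{Meeks} and L\'opez \cite{Lopez} when $g=0,1$. Use Case 1 of Theorem~\ref{thm-hyper} for even $g\ge2$, and Theorem~\ref{thm-odd} for odd $g\ge3$. Each of these surfaces has one regular end of multiplicity $3$, so \eqref{eq-GB} gives $2\pi(g+3)$.

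By \eqref{eq-bound} and Proposition~\ref{prop-parity}, only the values listed in Theorem~B can occur. For odd $d\ge5$, they are attained in $\R^3$ by Oliveira's M\"obius strips \cite{Oliveira} when $g=0$, and by Cases 2 and 3 of Theorem~\ref{thm-hyper} when $g\ge1$.
\end{proof}

\begin{remark}
Two questions about equality in \eqref{eq-bound} remain. The first is whether it can hold in $\R^3$ for $g\ge2$. By \cite{TGM}, a negative answer for $g=2$ would show that Meeks' strip is the only complete minimal surface of Morse index two. The second is whether it can hold in $\R^4_1$ with two ends of multiplicity one. For $g=0$ this is excluded in \cite{Ma}.
\end{remark}

\section{Appendix A}

We use the classical method of reflections.

\begin{proof}[Proof of Lemma~\ref{lem-harm}]
For a harmonic function $R$ on $|v|<\delta$, put $\|R\|=\sup(|R|+|\nabla R|)$. Fix one of the $2m$ disks, with coordinate $v=v_j^\pm$. The function
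\[
\widehat R(v)=R(r_j^2/\bar v)-R(0)
\]
is harmonic on $|v|>r_j^2/\delta$ and has zero flux. It satisfies
\[
|\widehat R|\le \frac{r_j^2\|R\|}{|v|},\qquad |\nabla\widehat R|\le \frac{r_j^2\|R\|}{|v|^2}.
\]

Let $\chi$ be a fixed cutoff function in the coordinate $z^\pm$, equal to $1$ near $o^\pm$. The form $\Delta(\chi\widehat R)\,\dd A$, extended by zero across the disk, is supported in a fixed annulus. Its integral is zero because $\widehat R$ has no flux. So it equals $\Delta h\,\dd A$ for a smooth function $h$ on $T_a$ with $h(p)=0$, and $h=O(r_j^2\|R\|)$ in every $C^k$ norm. Put
\[
\mathcal E_j^\pm R=\chi\widehat R-h .
\]
This is the unique harmonic function outside the disk which vanishes at $p$ and whose difference from $\widehat R$ extends harmonically across the disk.

We look for $X$ in the form
\[
X=X^0+\sum_kc_kG_k+\sum_k\big(\mathcal E_k^+R_k^-+\mathcal E_k^-R_k^+\big).
\]
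Then \eqref{eq-neck} becomes a linear system $R=R^0+\mathcal TR$ for the family $R=(R_j^\pm)$, where on $|v_j^\pm|<\delta$
\begin{align*}
(R^0)_j^\pm&=X^0+\sum_kc_kG_k\mp c_j\log|v|,\\
(\mathcal TR)_j^\pm&=\sum_k\big(\mathcal E_k^+R_k^-+\mathcal E_k^-R_k^+\big)-\widehat{R_j^\mp}.
\end{align*}
We have $\|R^0\|=O(1)$. The disks $|v|<\delta$ are at distance at least $2\delta$ from one another. Hence the estimates above give
\[
\|\mathcal T\|=O\big(\max_j r_j^2/\delta^2\big)=O_*(\ep^2).
\]
So the system has a unique solution, continuous in the parameters, and $\|R-R^0\|=O_*(\ep^2)$. This proves \eqref{eq-R} and assertion 1). Interior estimates give the bounds on derivatives, with the loss of powers of $L$ only.

Finally, $G_j\circ\mu=G_j$ and $G_j\circ\rho=G_{m+1-j}$. By the parity conditions on the parameters, the system is invariant under the symmetries \eqref{eq-sym}. So its unique solution is invariant too.
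\end{proof}

\section{Appendix B}

\begin{proof}[Proof of Lemma~\ref{lem-conf}]
Let $N_0$ be the maximum of $|Q/\dd v^2|$ on the $2m$ circles $|v|=\delta/2$. Then $|q^\pm_{j,k}|\le N_0(2/\delta)^k$. By the hypothesis and \eqref{eq-reflect}, the coefficients with $k=-1,-2,-3$ all vanish. The principal part of $Q/\dd v^2$ is therefore
\[
\sum_{k\ge0}r_j^{2k+4}\,q^\mp_{j,k}\,v^{-k-4},
\]
which is $O_*(\ep^4)N_0$ on $|v|=\delta/4$.

The function $q$ is holomorphic on the $w$-plane outside the images of the removed disks. It is $O(|w|^4)$ at infinity, since $\partial X$ has a pole of order $4$ at $p$. The $2m$ circles $|v|=\delta/4$ together cover their images in the $w$-plane twice. Outside these images, Cauchy's formula gives
\[
q(w)=q_0(w)-\frac1{4\pi\ii}\sum\oint_{|v|=\delta/4}\frac{q(w')\,\dd w'}{w'-w},
\]
where the sum is over the $2m$ circles and $q_0$ is a polynomial of degree at most $4$.

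The form $\dd w/y$ is holomorphic and nowhere zero. So only the principal part of $Q$ contributes to each integral. Suppose that $w$ is one of $2,\dots,6$, or lies in the image of a circle $|v|=\delta/2$. Then $|w'-w|$ is bounded below by a constant times $\delta^2$, and consequently
\[
q(w)-q_0(w)=O_*(\ep^4)N_0 .
\]
Since $q$ vanishes at the five points $2,\dots,6$, the coefficients of $q_0$ are $O_*(\ep^4)N_0$. Returning to the circles $|v|=\delta/2$, we find $N_0=O_*(\ep^4)N_0$. For small $\ep$ this forces $N_0=0$, and hence $Q\equiv0$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} A. Alarc\'on, F. J. L\'opez, \emph{Complete non-orientable minimal surfaces of finite total curvature: Approximation and interpolation}, arXiv:2610.08163.

\bibitem{CG} C. C. Chen, F. Gackstatter, \emph{Elliptische und hyperelliptische Funktionen und vollst\"andige Minimalfl\"achen vom Enneperschen Typ}, Math. Ann. 259 (1982), 359--369.

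\bibitem{FS} S. Fujimori, T. Shoda, \emph{Minimal surfaces with two ends which have the least total absolute curvature}, Pacific J. Math. 282 (2016); arXiv:1509.06021.

\bibitem{LMWW} Z. Liu, X. Ma, C. Wang, P. Wang, \emph{Global geometry and topology of spacelike stationary surfaces in the 4-dimensional Lorentz space}, arXiv:1103.4700.

\bibitem{Lopez} F. J. L\'opez, \emph{A complete minimal Klein bottle in $\R^3$}, Duke Math. J. 71 (1993), 23--30.

\bibitem{LM} F. J. L\'opez, F. Mart\'{\i}n, \emph{Complete nonorientable minimal surfaces with the highest symmetry group}, Amer. J. Math. 119 (1997), 55--81.

\bibitem{Ma} X. Ma, \emph{Complete stationary surfaces in $\R^4_1$ with total Gaussian curvature $6\pi$}, arXiv:1211.0657.

\bibitem{MW} X. Ma, P. Wang, \emph{Complete stationary surfaces in $\R^4_1$ with total curvature $-\int K\dd M=4\pi$}, arXiv:1210.8254.

\bibitem{Martin} F. Mart\'{\i}n, \emph{Complete nonorientable minimal surfaces in $\R^3$}, in: Global Theory of Minimal Surfaces, Clay Math. Proc. 2, Amer. Math. Soc., 2005.

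\bibitem{Meeks} W. H. Meeks III, \emph{The classification of complete minimal surfaces in $\R^3$ with total curvature greater than $-8\pi$}, Duke Math. J. 48 (1981), 523--535.

\bibitem{Oliveira} M. E. G. G. de Oliveira, \emph{Some new examples of nonorientable minimal surfaces}, Proc. Amer. Math. Soc. 98 (1986), 629--636.

\bibitem{TGM} C. A. Toro Cardona, C. Granada-Palacio, I. Miranda, \emph{On the Morse index of nonorientable minimal surfaces in $\R^3$}, arXiv:2609.40074.

\bibitem{Tr1} M. Traizet, \emph{An embedded minimal surface with no symmetries}, J. Differential Geom. 60 (2002), 103--153.

\bibitem{Tr2} M. Traizet, \emph{On the genus of triply periodic minimal surfaces}, J. Differential Geom. 79 (2008), 243--275.

\bibitem{TW} M. Traizet, M. Weber, \emph{Hermite polynomials and helicoidal minimal surfaces}, Invent. Math. 161 (2005), 113--149.

\bibitem{UY} M. Umehara, K. Yamada, \emph{Maximal surfaces with singularities in Minkowski space}, Hokkaido Math. J. 35 (2006), 13--40.
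\end{thebibliography}
\end{document}
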